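\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\h}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\al}{{\alpha}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Characteristic varieties and primitives of 1-forms]
{Characteristic varieties and primitives of logarithmic 1-forms}
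\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dimca's theorem computing the cohomology of the local systems $\exp(t\al)$ on a smooth quasi-projective variety from the Koszul complex of the logarithmic 1-form $\al$, see Theorem (3.1). The key point is that $\al$ has a primitive near its zero set, see Lemma (2.4). Arapura's Hodge theory of logarithmic Higgs complexes is not needed, and the description of the exponential tangent cones is obtained for logarithmic forms of mixed Hodge type as well. An application to periods is given in Corollary (1.1).
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth connected quasi-projective complex variety of dimension $n$. The rank one local systems on $M$ form the algebraic group $\T(M)=\Hom(\pi_1(M),\C^*)$. Its Zariski closed subsets
$$\V^j_k(M)=\{\LL\in\T(M) \mid \dim H^j(M,\LL)\ge k\}$$
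are called the {\em characteristic varieties} of $M$. A class $\al\in H^1(M,\C)$ gives a family of characters $\LL_t=\exp(t\al)$, sending a loop $\gamma$ to $\exp(t\int_\gamma\al)$. The {\em exponential tangent cone} $ETC_1(\V^j_k(M))$ consists of the classes $\al$ such that $\LL_t\in\V^j_k(M)$ for every $t\in\C$.

Write $M=X\setminus D$, where $X$ is smooth and projective and $D$ is a simple normal crossing divisor. For a form $\al\in H^0(X,\Omega^1_X(\log D))$ we set
$$K^*=(\Omega_X^*(\log D),\al\wedge)\quad\text{and}\quad h^j(\al)=\dim\HH^j(X,K^*).$$
A. Dimca has shown in \cite{Di}, Theorem 3.1, that a form $\al$ of Hodge type $(1,0)$ or $(1,1)$ lies in $ETC_1(\V^j_k(M))$ exactly when $h^j(\al)\ge k$. He also compares $\dim H^j(M,\LL_t)$ with $h^j(\al)$ for each of the two types. All these assertions are contained in Theorem \ref{main} below.

The proof in \cite{Di} is a reduction to two theorems of D. Arapura, see \cite{A}, Chapter IV, Theorems 2.1 and 2.4, which compare the differentials $\al\wedge$ and $d-\al\wedge$ on $\Omega^*_X(\log D)$. The difficulty lies in these theorems. They are the outcome of Chapters III and IV of \cite{A}, where a formalism of $\C$-mixed Hodge complexes is set up and applied to a real analytic logarithmic complex. Later work on the characteristic varieties includes the structure theorem of N. Budur and B. Wang \cite{BW}, and the harmonic theory for twisted logarithmic forms of J. Cao, Y. Deng, C. Hacon and M. P\u aun \cite{CDHP}. We use none of these results.

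\medskip

Our idea is to twist $K^*$ by a line bundle. Since $K^*$ is exact away from the zero set of $\al$, a line bundle which is trivial near this set does not change its hypercohomology. Now $\al$ has a primitive near its zero set, see Lemma \ref{prim}, so every character of the group of periods of $\al$ provides such a line bundle. For a character $\LL$ of finite order, the classical degeneration of the Hodge spectral sequence then gives $h^j(\al)\le\dim H^j(M,\LL)$ in one line, see \eqref{key}. By density the inequality holds for all the $\LL_t$.

The opposite inequality for generic $t$ is a matter of semicontinuity, and here we follow N. Budur, B. Wang and Y. Yoon \cite{BWY}. To reach every $t\ne0$ when $\al$ has no poles, we use the ordinary $\partial\db$-lemma. For $M$ compact this method is known, compare M. Green and R. Lazarsfeld \cite{GL}, and Arapura remarks in the introduction of \cite{A} that it has no obvious logarithmic extension. Passing to cohomology with compact supports makes such an extension unnecessary.

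As a by-product we get the following result, proved in the last section.

\begin{cor}\label{per}
Let $\al,\beta\in H^0(X,\Omega^1_X(\log D))$. Assume that $\int_\gamma\beta=0$ for every $\gamma\in H_1(M,\Z)$ with $\int_\gamma\al=0$. Then $h^j(\al)\le h^j(\beta)$ for all $j$. In particular, $h^j(\al)$ depends only on the kernel of the period map of $\al$.
\end{cor}

Several of our tools are borrowed. The use of the support of the Koszul complex goes back to \cite{GL}, see also \cite{Di}, Section 6, and \cite{BWY}. The primitive of a closed form near its zeroes is a familiar object, used for instance by M. Kontsevich and Y. Soibelman \cite{KS}. The subcomplex of $\partial$-closed forms is modelled on the proof of formality in \cite{DGMS}, and the resolution \eqref{MV} is standard in mixed Hodge theory. We are not aware of an earlier use of the twisting argument \eqref{key}.

\section{Preliminary facts}

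We work in the analytic topology, and denote by $D_1,\dots,D_m$ the irreducible components of $D$. By \cite{De2}, Section 3.2, global logarithmic forms are closed, and $H^0(X,\Omega^1_X(\log D))$ is the term $F^1(M)$ of the Hodge filtration on $H^1(M,\C)$. The two Hodge types considered in \cite{Di} are its subspaces
$$H^{1,0}(M)=H^0(X,\Omega^1_X)\quad\text{and}\quad H^{1,1}(M)=F^1(M)\cap\overline{F^1(M)}.$$
For $\al\in F^1(M)$, the local system $\LL_t$ is the kernel of the connection $d-t\al$ on $\OO_M$.

We quote three classical results. The first is Deligne's logarithmic de Rham theorem, see \cite{De1}, II.6.10.

\begin{thm}\label{comp}
If none of the residues $-t\Res_{D_i}\al$ is a strictly positive integer, then
$H^j(M,\LL_t)\cong\HH^j(X,(\Omega^*_X(\log D),d-t\al\wedge))$ for all $j$.
\end{thm}

The {\em canonical extension} of $\LL\in\T(M)$ is the unique extension of $\LL\otimes_\C\OO_M$ to a line bundle $L$ on $X$ on which the connection has logarithmic poles, with residues of real part in $[0,1)$, see \cite{De1}, II.5. Its construction is local on $X$. In particular, if $U\subset X$ is open and $\LL$ is trivial on $U\cap M$, then $L|_U\cong\OO_U$.

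\begin{thm}\label{degen}
If $\LL\in\T(M)$ has finite order and $L$ is its canonical extension, then
$$\dim H^j(M,\LL)=\sum_{p+q=j}\dim H^q(X,\Omega^p_X(\log D)\otimes L).$$
\end{thm}

This is Deligne's $E_1$-degeneration theorem \cite{De2}, read on an eigenspace of a cyclic covering. See \cite{EV}, Theorem 3.2, or \cite{T} for all unitary local systems. Some input of this kind is unavoidable, since Theorem \ref{main} for $\al=0$ is the case $\LL=\C$. The third result is the $\partial\db$-lemma, see \cite{Vo}, Proposition 6.17.

\begin{lem}\label{ddbar}
Let $u$ be a smooth $(p,q)$-form on a compact K\"ahler manifold. If $\db\partial u=0$, then $\partial u=\partial\db v$ for some smooth $(p,q-1)$-form $v$.
\end{lem}

From now on $Z\subset X$ denotes the zero set of $\al\in F^1(M)$, viewed as a section of the vector bundle $\Omega^1_X(\log D)$.

\begin{lem}\label{prim}
There is a holomorphic function $f$ on an open neighborhood $U$ of $Z$ in $X$ such that $\al|_U=df$.
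\end{lem}

\proof
Let $x\in Z$, and choose coordinates centered at $x$ in which $D$ is given by $z_1\cdots z_r=0$. Write
$$\al=\sum_{i\le r}a_i\frac{dz_i}{z_i}+\sum_{i>r}a_i\,dz_i,$$
so that $Z$ is given by $a_1=\dots=a_n=0$. For $i\le r$, the restriction of $a_i$ to $\{z_i=0\}$ is the residue of $\al$ along a component of $D$. This residue is constant, as the component is compact, and it vanishes at $x$. Hence $\al$ is holomorphic near $x$, and $\al=df_x$ for a holomorphic germ $f_x$ with $f_x(x)=0$.

All the products $z_i\,\partial f_x/\partial z_i$ vanish on $Z$. So on any irreducible component of the germ $(Z,x)$, and for any $i$, either $z_i$ or $\partial f_x/\partial z_i$ vanishes identically. Thus $df_x=\sum(\partial f_x/\partial z_i)\,dz_i$ pulls back to zero on the smooth part of that component. It follows that $f_x=0$ on $(Z,x)$.

To glue these germs, fix a Riemannian metric on $X$. Choose $\epsilon_x>0$ such that $f_x$ is a primitive of $\al$ on the ball $B(x,3\epsilon_x)$ and vanishes on $Z\cap B(x,3\epsilon_x)$. Suppose that $B(x,\epsilon_x)$ meets $B(y,\epsilon_y)$, where $x,y\in Z$ and $\epsilon_y\le\epsilon_x$. Then $f_x$ and $f_y$ are both defined on $B(y,\epsilon_y)$, have the same differential and vanish at $y$, so they agree on this ball. We get the function $f$ on $U=\bigcup_{x\in Z}B(x,\epsilon_x)$.
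\endproof

\begin{lem}\label{twist}
If a holomorphic line bundle $L$ on $X$ is trivial on an open neighborhood $U$ of $Z$, then $\HH^j(X,K^*\otimes L)\cong\HH^j(X,K^*)$ for all $j$.
\end{lem}

\proof
Near a point outside $Z$ there is a logarithmic vector field $\xi$ with $\al(\xi)=1$, and contraction with $\xi$ is a contracting homotopy for $K^*\otimes L$. So the cohomology sheaves $\h^q$ of $K^*\otimes L$ are supported on $Z$, and $H^p(X,\h^q)=H^p(U,\h^q)$. The hypercohomology spectral sequence gives $\HH^j(X,K^*\otimes L)=\HH^j(U,K^*\otimes L)$. The same holds for $K^*$. Finally, the two complexes are isomorphic on $U$, because their differential is $\OO_X$-linear.
\endproof

\section{The main result}

For $\al\in H^{1,0}(M)\cup H^{1,1}(M)$, the following statement gives Theorem 3.1 of \cite{Di}.

\begin{thm}\label{main}
Let $\al\in F^1(M)$ be any logarithmic 1-form and let $\LL_t=\exp(t\al)$. Then, for all $j$ and $k$,
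$$\al\in ETC_1(\V^j_k(M))\iff h^j(\al)\ge k.$$
Moreover, the following hold.

\noindent (i) If $\al\in H^{1,0}(M)$, then $\dim H^j(M,\LL_t)=h^j(\al)$ for every $t\ne0$.

\noindent (ii) In all cases $\dim H^j(M,\LL_t)\ge h^j(\al)$ for every $t\in\C$. Equality holds outside a closed discrete subset of $\C$, hence on a punctured neighborhood of $0$.
\end{thm}

\proof
By (ii), the minimum of $\dim H^j(M,\LL_t)$ over $t\in\C$ is $h^j(\al)$, which is the stated equivalence. We prove (ii) in the first two steps and (i) in the third.

\medskip

\noindent{\it Step 1: the inequality for all $t$.}
Let $\Gamma\subset\C$ be the image of the period map $\pi_1(M)\to\C$, $\gamma\mapsto\int_\gamma\al$. It is a free abelian group of finite rank, so
$$T_\al=\Hom(\Gamma,\C^*)\subset\T(M)$$
is an algebraic torus. This torus contains every $\LL_t$.

Take $U$ as in Lemma \ref{prim}. Any loop in $U\cap M$ has period zero. Hence any $\LL\in T_\al$ is trivial on $U\cap M$, and its canonical extension $L$ is trivial on $U$. If $\LL$ has finite order, then
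\begin{equation}\label{key}
\begin{split}
h^j(\al)&=\dim\HH^j(X,K^*\otimes L)\\
&\le\sum_{p+q=j}\dim H^q(X,\Omega^p_X(\log D)\otimes L)=\dim H^j(M,\LL).
\end{split}
\end{equation}
Here we have used in turn Lemma \ref{twist}, the spectral sequence of the filtration of $K^*\otimes L$ by the degree of forms, and Theorem \ref{degen}. The points of finite order are Zariski dense in $T_\al$, and $\V^j_{h^j(\al)}(M)$ is Zariski closed. Therefore
\begin{equation}\label{torus}
\dim H^j(M,\LL)\ge h^j(\al)\quad\text{for all }\LL\in T_\al.
\end{equation}

\medskip

\noindent{\it Step 2: equality for generic $t$.}
For $c\in\C$, put
$$H^j_{(c)}=\HH^j(X,(\Omega^*_X(\log D),c\,d-\al\wedge)).$$
Take the alternating \v Cech cochains of $\Omega^*_X(\log D)$ for a finite Stein covering of $X$, tensor them with $\C[s]$, and form the total complex $C^*$ of the \v Cech differential and of $s\,d-\al\wedge$. Filtering by the degree of forms gives a spectral sequence with $E_1^{p,q}=H^q(X,\Omega^p_X(\log D))\otimes\C[s]$. So the $\C[s]$-modules $N^j=H^j(C^*)$ are finitely generated.

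Multiplication by $s-c$ is injective on $C^*$, and its cokernel computes $H^*_{(c)}$. We get exact sequences
$$0\to N^j/(s-c)N^j\to H^j_{(c)}\to\ker(s-c:N^{j+1}\to N^{j+1})\to0.$$
Thus $\dim H^j_{(c)}\ge\rank N^j$ for every $c$, with equality for all but finitely many $c$. Taking $c=0$ gives $h^j(\al)\ge\rank N^j$.

For $t\ne0$, multiplying $p$-forms by $t^p$ turns the differential $t^{-1}d-\al\wedge$ into $d-t\al\wedge$. The values of $t$ excluded in Theorem \ref{comp} form a closed discrete set. So, for $t$ outside a closed discrete subset of $\C$,
$$\dim H^j(M,\LL_t)=\dim H^j_{(1/t)}=\rank N^j\le h^j(\al).$$
Together with \eqref{torus}, this proves (ii).

\medskip

\noindent{\it Step 3: forms without poles.}
Let $\al\in H^0(X,\Omega^1_X)$. In view of (ii), it is enough to show that $\dim H^j(M,\LL_t)$ is independent of $t\ne0$. Since $H^j(M,\LL_t)$ is Poincar\'e dual to $H^{2n-j}_c(M,\LL_{-t})$, we may prove this for cohomology with compact supports instead.

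Now $\LL_t=\ker(d-t\al)$ is a local system on the whole of $X$. For $I\subset\{1,\dots,m\}$, let $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=X$. Each $D_I$ is a compact K\"ahler manifold, possibly empty or disconnected. Let $\iota:M\to X$ be the inclusion and let $\delta$ be the alternating sum of the restriction maps. The sequence of sheaves on $X$
\begin{equation}\label{MV}
0\to\iota_!(\LL_t|_M)\to\LL_t\xrightarrow{\delta}\bigoplus_{|I|=1}\LL_t|_{D_I}\xrightarrow{\delta}\bigoplus_{|I|=2}\LL_t|_{D_I}\to\cdots
\end{equation}
is exact. This is clear on $M$, and the stalk at a point of $D$ is the augmented cochain complex of a simplex. Resolve each $\LL_t|_{D_I}$ by the fine sheaves of smooth forms on $D_I$, with differential $d-t\al\wedge$. We find that $H^*_c(M,\LL_t)$ is the cohomology of the complex
$$A=\bigoplus_{I,p,q}\E^{p,q}(D_I),\qquad d_t=\delta+(-1)^{|I|}(\partial+\db-t\al\wedge),$$
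where the space $\E^{p,q}(D_I)$ of smooth $(p,q)$-forms is placed in degree $|I|+p+q$.

The operator $\partial$ commutes with $\delta$ and anticommutes with $\db$ and with $\al\wedge$. Hence $A_0=\ker\partial$ is a subcomplex of $(A,d_t)$. We claim that $A/A_0$ is acyclic. Consider its finite decreasing filtration by $|I|+p$. The operators $\delta$, $\partial$ and $\al\wedge$ raise $|I|+p$, so the differential of the associated graded complex is $\pm\db$. If $u\in\E^{p,q}(D_I)$ and $\db u\in A_0$, then Lemma \ref{ddbar} gives a form $v$ with $u-\db v\in A_0$. So the graded complex is acyclic, and the claim follows.

Consequently $H^*_c(M,\LL_t)=H^*(A_0,d_t)$. On $A_0$ we have
$$d_t=\delta+(-1)^{|I|}(\db-t\al\wedge).$$
Here $\delta$ and $\db$ preserve $p$, while $\al\wedge$ raises it by one. So for $t\ne0$, multiplication by $t^p$ on $(p,q)$-forms is an isomorphism $(A_0,d_1)\to(A_0,d_t)$. This proves (i).
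\endproof

\begin{rk}
Arapura's theorems have a wider scope than Dimca's, since they allow unitary coefficients, and we do not reprove them. On the other hand, Steps 1 and 2 apply to sums of forms of types $(1,0)$ and $(1,1)$. They show that $\rank N^j=h^j(\al)$, and hence that
$$\dim\HH^j(X,(\Omega^*_X(\log D),d-t\al\wedge))=h^j(\al)$$
for any $\al\in F^1(M)$ and all but finitely many $t$. This is a generic form, for the trivial line bundle, of the comparison conjectured in the introduction of \cite{A} for Higgs fields with poles.
\end{rk}

\begin{ex}
Let $X=\PP^1$, $M=\C^*$ and $\al=dz/z$. Then $Z$ is empty and all the $h^j(\al)$ vanish. The local system $\LL_t$ has non-zero cohomology exactly when $t\in\Z$. So the exceptional set in Theorem \ref{main} (ii) can be infinite, and (i) does not extend to forms with poles.
\end{ex}

\section{An application: periods of logarithmic 1-forms}

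The bound \eqref{torus} holds on the whole torus $T_\al$, which may be much larger than the subgroup $\{\LL_t\}$. This is what lets us compare two different forms.

\proof[Proof of Corollary \ref{per}]
By assumption, the period map of $\beta$ factors through the group $\Gamma$ of periods of $\al$. Hence $\exp(t\beta)\in T_\al$ for all $t$, and \eqref{torus} gives $h^j(\al)\le\dim H^j(M,\exp(t\beta))$. For small $t\ne0$, the right hand side equals $h^j(\beta)$ by Theorem \ref{main} (ii). The last claim follows by exchanging $\al$ and $\beta$.
\endproof

\end{document}
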